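\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{Power residues beyond the Weil range and maximal cliques of every scale in generalized Paley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Yip showed that if $q\equiv 1 \pmod d$ and $\rad(m)\mid\rad(d)$, then the $d$-Paley graph on $\F_{q^d}$ has a maximal clique of size about $q/m$, for $m$ up to roughly $\sqrt q$. For fixed $d$, we extend this to all $m$ up to a constant times $q/\log q$, which is best possible, and we reduce the error term to $O(\sqrt{q/m}+\log m)$. In particular, the smallest maximal cliques in the Paley graph of order $q^2$ have size $\Theta(\log q)$. We also disprove their conjecture on the limiting sizes of maximal cliques for every $d$ that is not a power of $2$. The main tool is a moment estimate for systems of power residue conditions that remains accurate when Weil's bound gives no asymptotic formula.
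\end{abstract}

\maketitle

\section{Introduction}

In what follows, $q$ is a prime power, $\F_q$ is the field of order $q$, and $d\ge2$ and $n\ge1$ are fixed integers. Implied constants, and the meaning of ``$q$ is large'', depend at most on $d$ and $n$ unless we say otherwise. Degrees and conjugates are taken over $\F_q$. We write $a=b\pm c$ to mean $|a-b|\le c$.

Suppose that $d\mid(q^n-1)$, and let $v_1,\dots,v_k\in\F_{q^n}$. We are interested in the number $M$ of $x\in\F_q$ for which $x-v_1,\dots,x-v_k$ are all nonzero $d$-th powers in $\F_{q^n}$. For $e\mid n$, the $d$-th powers of $\F_{q^n}^*$ that lie in $\F_{q^e}$ form a subgroup of $\F_{q^e}^*$ of index
$$
\delta_e=\frac{d}{\gcd\big(d,(q^n-1)/(q^e-1)\big)}.
$$
Write $\delta(v)=\delta_e$ when $v$ has degree $e$. If the $k$ conditions were independent, then $M$ would be close to
$$
\mu=\frac{q}{\delta(v_1)\cdots\delta(v_k)}.
$$
Weil's bound confirms this prediction as long as $k$ is small.

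\begin{lem}\label{lem:count}
If no two of $v_1,\dots,v_k$ are conjugate, then $|M-\mu|\le nk\sqrt q$.
\end{lem}

For $q\equiv1\pmod d$, this is a slightly simplified form of a theorem of Martin and Yip \cite[Theorem~1.2]{MY}, and the general case follows from their character sum estimate. The lemma gives no asymptotic formula once $\mu<\sqrt q$, and some tuples really do misbehave in that range. For example, if $n=1$, $d=2$, $q$ is an odd square and all the $v_i$ lie in $\F_{\sqrt q}$, then $M\ge\sqrt q-k$. Our first result shows that such tuples are very rare, and it determines the distribution of $M$ all the way down to bounded $\mu$. For a random variable $Y$, we write $\|Y\|_\ell=(\E|Y|^\ell)^{1/\ell}$.

\begin{thm}\label{thm:moments}
Let $q$ be large with $d\mid(q^n-1)$, and let $1\le k\le2\log_2q$. Let $e_1,\dots,e_k$ be divisors of $n$ with $\delta_{e_i}>1$. Choose $(v_1,\dots,v_k)$ uniformly among the tuples of pairwise nonconjugate elements in which $v_i$ has degree $e_i$. Then
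$$
\|M-\mu\|_\ell\ll\sqrt{\ell\mu}+\ell
$$
for every even integer $\ell$ with $2\le\ell\le2+k/(8\log_2d)$. Moreover, as $k\to\infty$:
\begin{enumerate}
\item[(a)] if $\mu\to\infty$, then $(M-\mu)/\sqrt\mu$ converges in distribution to a standard Gaussian;
\item[(b)] if $\mu\to\lambda\in(0,\infty)$, then $M$ converges in distribution to a Poisson variable of mean $\lambda$.
\end{enumerate}
\end{thm}

The study of power residues through moments and Weil's bound goes back to Davenport and Erd\H{o}s \cite{DE52}. What matters here is that $k$ and $\ell$ may both be of order $\log q$, so that the probability of a large deviation can be made smaller than any given power of $1/q$.

Our main results concern cliques. For a prime power $Q\equiv1\pmod{2d}$, the \emph{$d$-Paley graph} $GP(Q,d)$ joins two elements of $\F_Q$ when they differ by a nonzero $d$-th power; the case $d=2$ is the Paley graph. A clique is \emph{maximal} if no larger clique contains it. Baker, Ebert, Hemmeter, and Woldar \cite{BEHW96} found maximal cliques of size about $q/2$ in $GP(q^2,2)$; see \cite{BGSY} for a recent generalization and for numerical data. Now let $q\equiv1\pmod d$ be odd, and let $\rad(m)\mid\rad(d)$, which means that each prime factor of $m$ divides $d$. Martin and Yip \cite[Theorem~1.4]{MY} showed that $GP(q^d,d)$ has a maximal clique of size
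$$
\frac qm+O(\sqrt q\log m)\qquad\text{when}\qquad q>(8\log_rm+4)d^2m^2,
$$
where $r$ is the least prime factor of $d$. As they point out, the case $d=2$ is implicit in work of Hirschfeld and Sz\H{o}nyi on blocking sets (see \cite{S92}). This result requires $q/m>\sqrt q$, since both the size and the maximality of the clique are read off from Weil's bound. We remove this restriction and sharpen the error term.

\begin{thm}\label{thm:main}
For each $d\ge2$ there is a constant $A$ with the following property. Let $q\equiv1\pmod d$ be an odd prime power, and let $m$ be a positive integer with $\rad(m)\mid\rad(d)$ and
$$
m\le\frac{q}{A\log q}.
$$
Then $GP(q^d,d)$ has a maximal clique $C$ such that
$$
|C\cap\F_q|=\frac qm+O\bigg(\sqrt{\frac qm}\bigg)\qquad\text{and}\qquad|C\setminus\F_q|\le d\log_2m.
$$
In particular, $|C|\sim q/m$ whenever $m=o(q/\log q)$.
\end{thm}

Unlike the constants in \cite{MY}, ours are not made explicit in $d$. The range of $m$ is optimal up to the value of $A$: a standard argument, recalled in Section~\ref{sec4}, shows that every maximal clique has $\gg\log q$ vertices, so none has size $O(q/m)$ when $q/m=o(\log q)$. The error term $O(\sqrt{q/m})$ also cannot be reduced in general; see Remark~\ref{rem:sharp}. We obtain all the possible orders of magnitude up to $q$.

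\begin{cor}\label{cor:smallest}
Let $q\equiv1\pmod d$ be an odd prime power. For every real $y$ with $\log q\le y\le q$, the graph $GP(q^d,d)$ has a maximal clique of size $\Theta(y)$. Its smallest maximal cliques have size $\Theta(\log q)$.
\end{cor}

When $q\equiv3\pmod4$, the maximal cliques of $GP(q^2,2)$ are the maximal integral point sets in $\F_q^2$. Kiermaier and Kurz \cite{KK09} studied the least size of such a set and proved a logarithmic lower bound. Corollary~\ref{cor:smallest} shows that, for these $q$, their bound has the correct order. We know of no earlier construction of maximal cliques of size $o(\sqrt q)$ in $GP(q^2,2)$.

Theorem~\ref{thm:main} is a special case of a result about any subfield that is maximal among the subfields forming a clique. (Yip \cite{Y23} showed that such a subfield is itself a maximal clique when it is large.) Note that $\F_{q^e}$ is a clique in $GP(q^n,d)$ exactly when $\delta_e=1$.

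\begin{thm}\label{thm:general}
For all $d,n\ge2$ there is a constant $A$ with the following property. Let $q$ be an odd prime power such that $d\mid\frac{q^n-1}{q-1}$ and $\delta_e>1$ for every divisor $e>1$ of $n$. Let $m=\delta_{e_1}\cdots\delta_{e_k}$, where $k\ge0$ and the integers $e_i>1$ satisfy $e_1\mid e_2\mid\cdots\mid e_k\mid n$. If $m\le q/(A\log q)$, then $GP(q^n,d)$ has a maximal clique $C$ such that
$$
|C\cap\F_q|=\frac qm+O\bigg(\sqrt{\frac qm}\bigg)\qquad\text{and}\qquad|C\setminus\F_q|\le nk.
$$
\end{thm}

Martin and Yip also proposed a converse to their theorem. Let $\Lambda_d$ be the set of real numbers that are limits of $|C|/q$, where $q\to\infty$ along a sequence of odd prime powers congruent to $1$ modulo $d$ and $C$ is a maximal clique in $GP(q^d,d)$. They conjectured \cite[Conjecture~6.4]{MY} that
$$
\Lambda_d=\{0\}\cup\{1/m\colon\rad(m)\mid\rad(d)\}
$$
for every $d\ge2$. By applying Theorem~\ref{thm:general} to a different subfield of $\F_{q^d}$, we show that this is false.

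\begin{thm}\label{thm:limits}
If $d$ is not a power of $2$, then $\Lambda_d=[0,\infty)$.
\end{thm}

We do not decide the conjecture when $d$ is a power of $2$, or when $q$ is restricted to primes.

Our cliques have the same shape as those of \cite{MY}: we take a small clique $V$ outside $\F_q$ together with its common neighbors in $\F_q$. The difficulty is that this neighborhood is now far too sparse for Weil's bound, while maximality is a statement about every vertex of the graph. We therefore choose $V$ at random, in the spirit of dependent random choice \cite{FS11}. The vertices are drawn from cosets of $\F_q$, one coset at a time, so that those drawn together are automatically adjacent. High moments then show that an estimate like Lemma~\ref{lem:count} is inherited by the neighborhoods at each stage.

\medskip

Section~\ref{sec2} contains a general moment inequality and the proof of Theorem~\ref{thm:moments}. In Section~\ref{sec3} we apply the inequality to cosets of $\F_q$. Theorems~\ref{thm:main} and~\ref{thm:general} and Corollary~\ref{cor:smallest} are proved in Section~\ref{sec4}, and Theorem~\ref{thm:limits} in Section~\ref{sec5}. Section~\ref{sec6} discusses sharpness, Peisert graphs, and the cases we leave open.

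\section{Proof of Theorem~\ref{thm:moments}}\label{sec2}

All multiplicative characters are taken to vanish at $0$. We use the following case of \cite[Theorem~3.2]{MY}, which rests on Weil's bound in the form given by Wan \cite{W97}. If $v_1,\dots,v_k\in\F_{q^n}$ are pairwise nonconjugate, and $\chi_1,\dots,\chi_k$ are multiplicative characters of $\F_{q^n}$ with some $\chi_i$ nontrivial on $\F_q(v_i)^*$, then
\begin{equation}\label{eq:weil}
\bigg|\sum_{x\in\F_q}\prod_{i=1}^k\chi_i(x-v_i)\bigg|\le(nk-1)\sqrt q.
\end{equation}
From now on, $\chi$ is a character of $\F_{q^n}$ of order $d$. Its restriction to $\F_{q^e}^*$ has order $\delta_e$.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
By orthogonality, $M$ is the average of the sums $\sum_{x\in\F_q}\prod_i\chi^{a_i}(x-v_i)$ over all tuples with $1\le a_i\le\delta(v_i)$. The sum with $a_i=\delta(v_i)$ for all $i$ equals $q\pm k$, and \eqref{eq:weil} applies to each of the others.
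\end{proof}

We may also use the lemma with $\F_{q^e}$ as the base field. For distinct $w_1,\dots,w_j\in\F_{q^e}$, it gives
\begin{equation}\label{eq:ext}
\#\{v\in\F_{q^e}\colon\chi(w_i-v)=1\text{ for }1\le i\le j\}=\frac{q^e}{\delta_e^j}\pm njq^{e/2}.
\end{equation}
Discarding the elements of degree less than $e$ changes this count by $O(q^{e/2})$.

The next lemma bounds elementary symmetric means. Inequalities of this kind are known; see Gopalan and Yehudayoff \cite{GY20}, who used them to study limited independence, and Tao \cite{T23}. We include a short proof.

\begin{lem}\label{lem:sym}
Let $g$ be a real function on a set $U$ of size $N$. Suppose that $|g|\le G$, where $G>0$, and that the mean of $g$ has absolute value at most $\eta$. If $T$ is a uniformly random $h$-element subset of $U$, where $1\le h\le N$, then
$$
\bigg|\E\prod_{u\in T}g(u)\bigg|\le3^h\big(\eta+G\sqrt{h/N}\big)^h.
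$$
\end{lem}

\begin{proof}
Put $\tau=\eta+G\sqrt{h/N}$ and $R=h/(N\tau)$. For complex $z$ with $|z|=R$, we have $|1+zg(u)|^2\le\exp(2g(u)\operatorname{Re}z+R^2G^2)$. Therefore
$$
\bigg|\prod_{u\in U}\big(1+zg(u)\big)\bigg|\le\exp\bigg(\frac{h\eta}{\tau}+\frac h2\cdot\frac{G^2h/N}{\tau^2}\bigg)\le\exp(h).
$$
By Cauchy's estimate, the coefficient of $z^h$ in this product has absolute value at most $(3/R)^h=(3\tau)^h(N/h)^h\le(3\tau)^h\binom Nh$.
\end{proof}

We now come to the main tool. In a bipartite graph where the sets of at most $\ell$ vertices on \emph{both} sides have the expected number of common neighbors, it controls the common neighborhood of $k$ random vertices, even when $k$ is much larger than $\ell$.

\begin{prop}\label{prop:moment}
Let $X,U_1,\dots,U_k$ be finite sets, any two of the $U_i$ being equal or disjoint, and consider a bipartite graph between $X$ and $U=\bigcup_iU_i$. Let $\rho\colon U\to[1,d]$ take a constant value $\rho_i$ on each $U_i$. Let $\ell$ be a positive integer and $0<\eta\le1/(6k)$, and assume that
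\begin{enumerate}
\item[(a)] each $W\subseteq U$ with $|W|\le\ell$ has $(1\pm\eta)|X|/\prod_{u\in W}\rho(u)$ common neighbors in $X$;
\item[(b)] each $T\subseteq X$ with $|T|\le\ell$ has $(1\pm\eta)|U_i|/\rho_i^{|T|}$ common neighbors in $U_i$, for every $i$;
\item[(c)] each of $X,U_1,\dots,U_k$ has at least $(k+\ell)d^{2\ell}/\eta^2$ elements.
\end{enumerate}
Choose $(u_1,\dots,u_k)$ uniformly among the tuples of distinct elements with $u_i\in U_i$, and let $M$ be the number of their common neighbors in $X$. Put $\pi=1/(\rho_1\cdots\rho_k)$ and $\mu=\pi|X|$. Let $Z$ be a binomial variable with parameters $|X|$ and $\pi$, and put $D=\|Z-\mu\|_\ell+\ell$. Then
\begin{equation}\label{eq:compare}
\big|\E(M-\mu)^\ell-\E(Z-\mu)^\ell\big|\le(D+36k\eta\mu)^\ell-D^\ell.
\end{equation}
In particular, if $\ell$ is even, then
\begin{equation}\label{eq:norm}
\|M-\mu\|_\ell\ll\sqrt{\ell\mu}+\ell+k\eta\mu.
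\end{equation}
\end{prop}

\begin{proof}
Write $[k]=\{1,\dots,k\}$ and $\varepsilon=6\eta$, so that $k\varepsilon\le1$. For $x\in X$, let $\nu_i(x)$ equal $\rho_i$ if $x$ is adjacent to $u_i$, and $0$ otherwise. For $I\subseteq[k]$, put $\nu_I=\prod_{i\in I}\nu_i$. Fix $1\le h\le\ell$, and let $T$ be a uniformly random $h$-element subset of $X$, independent of the $u_i$. For $I,J\subseteq[k]$, define
$$
\Phi(I)=\E\prod_{x\in T}\big(\nu_I(x)-1\big),\qquad\Psi(J)=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\Phi(I).
$$
We estimate $\Psi(J)$ in two ways.

First suppose that $|J|\le h$, and let $I\subseteq J$. For any fixed $u_1,\dots,u_k$, the function $\nu_I-1$ is bounded by $d^\ell$, and by (a) its mean on $X$ has absolute value at most $\eta$. Lemma~\ref{lem:sym} and (c) give $|\Phi(I)|\le\varepsilon^h$. Hence $|\Psi(J)|\le2^h\varepsilon^h$.

Next let $J$ be arbitrary. For $S\subseteq X$ and $u\in U$, let $g_S(u)=\rho(u)^{|S|}-1$ if $u$ is adjacent to all of $S$, and let $g_S(u)=-1$ otherwise. Then $\prod_{x\in S}\nu_I(x)=\prod_{i\in I}(1+g_S(u_i))$. Expanding the product over $T$ and summing over $I$, we find that
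$$
\Psi(J)=\E\sum_{S\subseteq T}(-1)^{|T\setminus S|}\prod_{i\in J}g_S(u_i).
$$
Fix $T$ and $S$. The function $g_S$ is bounded by $d^\ell$, and by (b) its mean on each $U_i$ has absolute value at most $\eta$. The elements $u_i$ with $i\in J$ that come from the same set form a uniformly random subset of it, of a prescribed size at most $k$, and the choices in different sets are independent. Lemma~\ref{lem:sym} and (c) therefore give $|\E\prod_{i\in J}g_S(u_i)|\le\varepsilon^{|J|}$. Hence $|\Psi(J)|\le2^h\varepsilon^{|J|}$.

Since $k\varepsilon\le1$, the two estimates show that
$$
|\Psi(J)|\le2^h\varepsilon^{\max\{h,|J|\}}\le(2k\varepsilon)^hk^{-|J|}
$$
for every $J$. By M\"obius inversion,
$$
|\Phi([k])|=\bigg|\sum_{J\subseteq[k]}\Psi(J)\bigg|\le(2k\varepsilon)^h\bigg(1+\frac1k\bigg)^k\le(36k\eta)^h.
$$
Let $y_x=\pi\nu_{[k]}(x)$, which is the indicator that $x$ is a common neighbor of $u_1,\dots,u_k$. We have proved that the sums $K_h=\sum_{T\subseteq X,\,|T|=h}\prod_{x\in T}(y_x-\pi)$ satisfy
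\begin{equation}\label{eq:K}
|\E K_h|\le\binom{|X|}h\pi^h(36k\eta)^h\le\frac{(36k\eta\mu)^h}{h!}\qquad(1\le h\le\ell).
\end{equation}

It remains to express $f(M)$ in terms of the $K_h$, where $f(t)=(t-\mu)^\ell$. Every function $F$ on $\{0,1\}$ satisfies $F(y)=(1-\pi)F(0)+\pi F(1)+(y-\pi)(F(1)-F(0))$. Applying this to $f(\sum_xy_x)$ in each variable gives
$$
f(M)=\sum_{h=0}^{\ell}b_hK_h,\qquad b_h=\E\,\Delta^hf(Z_h),
$$
where $\Delta$ is the forward difference operator and $Z_h$ is binomial with parameters $|X|-h$ and $\pi$. In particular $b_0K_0=\E(Z-\mu)^\ell$. We may couple the variables so that $Z_h\le Z\le Z_h+h$. By the mean value theorem, $\Delta^hf(Z_h)=f^{(h)}(\xi)$ for some $\xi\in[Z_h,Z_h+h]$, and then $|\xi-\mu|\le|Z-\mu|+\ell$. Thus
$$
|b_h|\le\frac{\ell!}{(\ell-h)!}\,\E\big(|Z-\mu|+\ell\big)^{\ell-h}\le\frac{\ell!}{(\ell-h)!}\,D^{\ell-h}.
$$
Together with \eqref{eq:K} and the binomial theorem, this proves \eqref{eq:compare}. For even $\ell$ we deduce that $\|M-\mu\|_\ell\le D+36k\eta\mu$, and $D\ll\sqrt{\ell\mu}+\ell$ by Bernstein's inequality.
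\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Let $X=\F_q$, let $U_i$ be the set of conjugacy classes of elements of degree $e_i$, and let $\rho_i=\delta_{e_i}$. Join $x$ to the class of $v$ if $\chi(x-v)=1$. This is well defined, since $x-v^q=(x-v)^q$ and $\gcd(q,d)=1$. Take
$$
\eta=B(k+\ell)d^\ell q^{-1/2}
$$
for a large constant $B$. If $\ell\le2+k/(8\log_2d)$, then $d^\ell\le d^22^{k/8}\le d^2q^{1/4}$, so $k\eta\le1/6$ for large $q$. In Proposition~\ref{prop:moment}, hypothesis (a) follows from Lemma~\ref{lem:count}, hypothesis (b) follows from \eqref{eq:ext}, and hypothesis (c) holds because $|U_i|\gg q$. Since $\mu\le q/2^k$, we have
$$
k\eta\mu\ll k^22^{k/8}\mu q^{-1/2}\le k^22^{-3k/8}\sqrt\mu\ll\sqrt\mu.
$$
The moment bound now follows from \eqref{eq:norm}.

Finally, fix any positive integer $\ell$ and let $k\to\infty$, with $\mu$ bounded away from $0$. Then $k\eta\mu=o(\sqrt\mu)$ and $D/\sqrt\mu$ is bounded. By \eqref{eq:compare}, the $\ell$-th moments of $(M-\mu)/\sqrt\mu$ and $(Z-\mu)/\sqrt\mu$ differ by $o(1)$. Since $Z$ is binomial with mean $\mu$ and success probability at most $2^{-k}$, both limit laws follow by the method of moments.
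\end{proof}

\section{Common neighborhoods in cosets of a subfield}\label{sec3}

In this section and the next, we work in $GP(q^n,d)$ under the hypotheses of Theorem~\ref{thm:general}. By enlarging $A$, we may assume that $q$ is large. Let $f_1<\dots<f_t$ be the distinct values among $e_1,\dots,e_k$, let $k_i$ be the multiplicity of $f_i$, and put $\rho_i=\delta_{f_i}$. Thus
$$
f_1\mid\cdots\mid f_t\mid n,\qquad t<n,\qquad2\le\rho_i\le d,\qquad m=\prod_{i=1}^t\rho_i^{k_i},\qquad k\le\log_2q.
$$

Let $\alpha_0=0$ and $\alpha_i\in\F_{q^{f_i}}$ for $1\le i\le t$, and put $L_i=\alpha_i+\F_q$. Each $L_i$ is a clique, because $\delta_1=1$. We call two vertices $v,w$ \emph{$i$-conjugate} if $v-\alpha_i$ and $w-\alpha_i$ are conjugate (possibly equal). A set of vertices is \emph{$i$-free} if it is disjoint from $L_i$ and no two distinct elements of it are $i$-conjugate.

\begin{lem}\label{lem:lines}
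The $\alpha_i$ can be chosen so that $\alpha_j-\alpha_i$ has degree $f_{\max\{i,j\}}$ whenever $i\ne j$, and so that $\bigcup_{j\ne i}L_j$ is $i$-free for every $0\le i\le t$.
\end{lem}

\begin{proof}
Let $\sigma$ be the map $x\mapsto x^q$. It suffices to choose $(\alpha_1,\dots,\alpha_t)$ satisfying none of the conditions
\begin{align*}
\sigma^a(\alpha_j-\alpha_i)-(\alpha_j-\alpha_i)&\in\F_q&&(i\ne j,\quad0<a<f_{\max\{i,j\}}),\\
\sigma^a(\alpha_j-\alpha_i)-(\alpha_h-\alpha_i)&\in\F_q&&(h,i,j\text{ distinct},\quad0\le a<n).
\end{align*}
These conditions define $O(1)$ subspaces of the $\F_q$-vector space $\prod_i\F_{q^{f_i}}$. As $q$ is large, we need only check that each subspace is proper.

In a condition of the first kind, $\alpha_j-\alpha_i$ ranges over all of $\F_{q^f}$, where $f=f_{\max\{i,j\}}$. When $(\sigma-1)(\sigma^a-1)=\sigma^{a+1}-\sigma^a-\sigma+1$ is written in terms of distinct automorphisms of $\F_{q^f}$, the identity has coefficient $1$ or $2$. Since $q$ is odd, this operator is nonzero by the linear independence of automorphisms, so the subspace is proper. In a condition of the second kind, one of the indices $h,j$ is nonzero. The condition fails if we take the corresponding coordinate outside $\F_q$ and all the other coordinates equal to $0$.
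\end{proof}

Fix such a choice. For an $i$-free set $V$, let $N_i(V)$ be the set of common neighbors of $V$ in $L_i$, and put
$$
\mu_i(V)=\frac{q}{\prod_{v\in V}\delta(v-\alpha_i)}.
$$
A vertex $v\in L_j$ contributes the factor $\rho_{\max\{i,j\}}$ to the denominator. After translation by $\alpha_i$, Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:basic}
|N_i(V)|=\big(1\pm n|V|d^{|V|}q^{-1/2}\big)\mu_i(V).
\end{equation}
We say that an $i$-free set $V$ is \emph{$(r,\eta)$-regular on $L_i$} if
$$
|N_i(V\cup W)|=(1\pm\eta)\mu_i(V\cup W)
$$
for every $W\subseteq\F_{q^n}$ such that $|W|\le r$ and $V\cup W$ is $i$-free. A weak form of regularity is enough to produce maximal cliques, by the argument used in \cite[Section~4]{MY}.

\begin{lem}\label{lem:maximal}
Let $V$ be a $0$-free clique that is $(1,\frac14)$-regular on $L_0=\F_q$. Then there is a maximal clique $C$ with $C\cap\F_q=N_0(V)$ and $|C\setminus\F_q|\le n|V|$.
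\end{lem}

\begin{proof}
Let $C$ be any maximal clique containing the clique $V\cup N_0(V)$. Clearly $C\cap\F_q=N_0(V)$. If some $w\in C\setminus\F_q$ were conjugate to no element of $V$, then, since $\delta(w)\ge2$, we would have
$$
\tfrac34\mu_0(V)\le|N_0(V)|=|N_0(V\cup\{w\})|\le\tfrac58\mu_0(V),
$$
which is absurd. So $C\setminus\F_q$ consists of conjugates of elements of $V$.
\end{proof}

The following proposition will allow us to add many vertices to $V$ while retaining regularity.

\begin{prop}\label{prop:stage}
Let $i\ne j$ and $\rho=\rho_{\max\{i,j\}}$. Let $\kappa$ and $\ell$ be positive integers with $\ell$ even, and let $0<\eta\le1/(30\kappa)$. Suppose that $V\subseteq\bigcup_{h\ne i,j}L_h$ is $(2\ell,\eta)$-regular on both $L_i$ and $L_j$, and that
$$
\min\{\mu_i(V),\mu_j(V)\}\ge(\kappa+\ell)d^{3\ell}/\eta^2.
$$
Let $W$ be a fixed set of at most $\ell$ vertices, disjoint from $V$, such that $V\cup W$ is $i$-free, and put $\mu=\mu_i(V\cup W)/\rho^\kappa$. Choose a $\kappa$-element subset $V'$ of $N_j(V)$ uniformly at random. Define
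$$
Y_{i,W}=\frac{|N_i(V\cup V'\cup W)|}{\mu}-1
$$
if no element of $V'$ is $i$-conjugate to an element of $W$, and $Y_{i,W}=0$ otherwise. Then
$$
\|Y_{i,W}\|_\ell\ll\kappa\eta+\sqrt{\ell/\mu}+\ell/\mu.
$$
\end{prop}

\begin{proof}
Let $X=N_i(V\cup W)$, and let $U$ be obtained from $N_j(V)$ by deleting the vertices that are $i$-conjugate to an element of $W$. Since $L_j$ is $i$-free, at most $\ell$ vertices are deleted. We have $Y_{i,W}=0$ unless $V'\subseteq U$, so it suffices to prove the bound when $V'$ is a uniformly random $\kappa$-element subset of $U$. We check the hypotheses of Proposition~\ref{prop:moment} with $U_1=\dots=U_\kappa=U$, the constant weight $\rho$, and $5\eta$ in place of $\eta$.

If $W'\subseteq U$ and $|W'|\le\ell$, then $V\cup W\cup W'$ is $i$-free, by Lemma~\ref{lem:lines} and the definition of $U$. So $W'$ has $(1\pm\eta)\mu_i(V\cup W)\rho^{-|W'|}$ common neighbors in $X$. Comparing with the case $W'=\emptyset$ gives (a).

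If $T\subseteq X$ and $|T|\le\ell$, then $V\cup T$ is $j$-free, so $|N_j(V\cup T)|=(1\pm\eta)\mu_j(V)\rho^{-|T|}$. As $\ell\le\eta\mu_j(V)d^{-\ell}$, the set $T$ has $(1\pm2\eta)\mu_j(V)\rho^{-|T|}$ common neighbors in $U$. Comparing with the case $T=\emptyset$ gives (b).

Finally, (c) holds because $|X|\ge\frac12\mu_i(V)d^{-\ell}$ and $|U|\ge\frac12\mu_j(V)$. Since $|X|/\rho^\kappa=(1\pm\eta)\mu$, the result follows from \eqref{eq:norm}.
\end{proof}

\section{Construction of maximal cliques}\label{sec4}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $s=q/m$, so that $s\ge A\log q$. By Lemma~\ref{lem:maximal}, it suffices to find a $0$-free clique $V$ of size $k$ that is $(1,\frac14)$-regular on $L_0$ and satisfies $|N_0(V)|=s+O(\sqrt s)$.

\medskip\noindent
\emph{Case 1: $d^k\le q^{1/10}$.} Here every $0$-free set of size at most $k$ is $(1,\frac14)$-regular on $L_0$ by \eqref{eq:basic}, so only the size of $N_0(V)$ needs attention. We choose pairwise adjacent, pairwise nonconjugate vertices $v_1,\dots,v_k$, with $v_j$ of degree $e_j$. Write
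$$
S_j=N_0(\{v_1,\dots,v_j\}),\qquad s_j=\frac{q}{\delta_{e_1}\cdots\delta_{e_j}},\qquad\theta_j=\frac{\big||S_j|-s_j\big|}{\sqrt{s_j}}.
$$
We have $\theta_0=0$, and our goal is $\theta_k\ll1$.

If $f_1=2$, we choose the first $k_1$ vertices together from $L_1$. By \eqref{eq:basic}, Proposition~\ref{prop:stage} applies with $V=W=\emptyset$, $(i,j)=(0,1)$, $\kappa=k_1$, $\ell=2$ and $\eta=4nd^4\sqrt{k_1/q}$. Since $1\le s_{k_1}\le q/2^{k_1}$, it provides a choice with
$$
\theta_{k_1}\ll k_1^{3/2}\sqrt{s_{k_1}/q}+1\ll1.
$$

The remaining vertices have degree at least $3$, and we choose them one at a time. Let $e=e_j\ge3$, and note that $v_1,\dots,v_{j-1}\in\F_{q^e}$. Let $U$ be the set of elements of degree $e$ that are adjacent to all of these vertices and conjugate to none of them. By \eqref{eq:ext}, for $T\subseteq\F_q$ with $|T|\le2$, the number of common neighbors of $T$ in $U$ is
$$
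\frac{q^e}{\delta_e^{j-1+|T|}}+O(kq^{e/2})=\bigg(1+O\bigg(\frac1q\bigg)\bigg)\frac{q^e}{\delta_e^{j-1+|T|}}.
$$
In particular $U$ is nonempty, and for a uniformly random $v_j\in U$ we get
$$
\E\big(|S_j|-|S_{j-1}|/\delta_e\big)^2\ll|S_{j-1}|+|S_{j-1}|^2/q\ll s_j,
$$
because $|S_{j-1}|\le\frac54s_{j-1}\ll s_j$. Hence some choice of $v_j$ gives $\theta_j\le\theta_{j-1}/\sqrt2+O(1)$. It follows that $\theta_k\ll1$.

\medskip\noindent
\emph{Case 2: $d^k>q^{1/10}$.} We take $k_j$ vertices from each coset $L_j$ with $j\ge1$, mostly in decreasing order of $j$. The order is adjusted so that the last coset used receives $\gg\log q$ vertices.

Let $\lambda=1+20\log_2d$, and choose $a\in\{1,\dots,t\}$ to maximize $k_a\lambda^{-a}$. Put $P=2^{k_a/20}$ and $k'=k_1+\dots+k_{a-1}$. Then $k'\le k_a/(\lambda-1)$ and $k\le n\lambda^nk_a$. Consequently, for some constant $c=c(d,n)\in(0,1)$,
\begin{equation}\label{eq:P}
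d^{k'}\le P,\qquad q^c\le P,\qquad P^{20}\le\rho_a^{k_a}\le m.
\end{equation}
For $a\le j\le t$, define
$$
c_j=\frac{c}{12\log d}\bigg(\frac{c}{10n^2}\bigg)^{t-j},\qquad\ell_j=2\lfloor c_j\log q\rfloor,\qquad\eta_j=s^{-1/2}P^{-7-j/t}.
$$
Note that $c_j\gg1$, and that for large $q$ we have
\begin{equation}\label{eq:ell}
c_j\log q\le\ell_j\le\log q,\qquad d^{6\ell_j}\le P,\qquad\ell_{j-1}\le\frac{c\,\ell_j}{8n^2}\quad(j>a).
\end{equation}

Let $I_j=\{0\}\cup\{a,\dots,j\}$. Say that a set has \emph{type $j$} if it consists of $k_h$ vertices from $L_h$ for each $h\in\{1,\dots,t\}\setminus I_j$. By \eqref{eq:P}, any set $V$ of type $j$, where $a\le j\le t$, satisfies
\begin{equation}\label{eq:room}
\mu_i(V)\ge q\,d^{-k'}\prod_{h>j}\rho_h^{-k_h}\ge\frac{s\rho_a^{k_a}}{P}\ge sP^{19}\qquad(i\in I_j).
\end{equation}
We claim that, for each $j=t,t-1,\dots,a$, there is a clique $V_j$ of type $j$ that is $(2\ell_j,\eta_j)$-regular on $L_i$ for all $i\in I_j$.

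To construct $V_t$, pick $k_h$ vertices of $L_h$ adjacent to all those already chosen, for $h=1,\dots,a-1$ in turn. This is possible, since $P\le q^{1/20}$ and so \eqref{eq:basic} supplies at least $q/(2P)\ge k$ candidates each time. For a set of at most $k'+2\ell_t$ vertices, the relative error in \eqref{eq:basic} is at most
$$
n(k+2\ell_t)P^{4/3}q^{-1/2}\le P^2(sm)^{-1/2}\le s^{-1/2}P^{-8}=\eta_t.
$$
So $V_t$ has the required regularity.

Suppose that $V_j$ has been constructed, and let $V'$ be a uniformly random $k_j$-element subset of $N_j(V_j)$. Then $V_j\cup V'$ is a clique. We have $k\eta_j\le kP^{-7}\le1/30$ and
$$
(k_j+\ell_j)d^{3\ell_j}/\eta_j^2\le(k+\log q)P^{1/2}\cdot sP^{16}\le sP^{19}.
$$
In view of \eqref{eq:room}, Proposition~\ref{prop:stage} applies to $V_j$ with $\kappa=k_j$ and $\eta=\eta_j$, for any $i\in I_j\setminus\{j\}$ and any even $\ell$ with $2\le\ell\le\ell_j$.

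First assume that $j>a$. Consider a pair $(i,W)$, where $i\in I_{j-1}$ and $W$ is a set of at most $2\ell_{j-1}\le\ell_j$ vertices, disjoint from $V_j$, such that $V_j\cup W$ is $i$-free. The set $V_j\cup V'$ has type $j-1$, so by \eqref{eq:room} the quantity $\mu$ in Proposition~\ref{prop:stage} is at least $sP^{19}d^{-\ell_j}\ge sP^{18}$. Thus $\sqrt{\ell_j/\mu}\le\eta_j$, and $\|Y_{i,W}\|_{\ell_j}\ll k\eta_j$. Since $\eta_{j-1}\ge q^{c/n}\eta_j$ and $q$ is large, Markov's inequality gives
$$
\Pr\big(|Y_{i,W}|>\eta_{j-1}\big)\le q^{-c\ell_j/(2n)}.
$$
By \eqref{eq:ell}, the number of pairs $(i,W)$ is at most
$$
n(q^n+1)^{2\ell_{j-1}}\le q^{3n\ell_{j-1}}\le q^{3c\ell_j/(8n)}.
$$
Hence there is a choice of $V'$ with $|Y_{i,W}|\le\eta_{j-1}$ for all these pairs. Put $V_{j-1}=V_j\cup V'$. In checking the regularity of $V_{j-1}$ on $L_i$, we may assume that $W$ is disjoint from $V_{j-1}$. If $V_{j-1}\cup W$ is $i$-free, then no element of $V'$ is $i$-conjugate to an element of $W$, and the bound on $Y_{i,W}$ is exactly the required estimate. This proves the claim.

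Finally take $j=a$, and put $V=V_a\cup V'$. This is a $0$-free clique of size $k$, and $\mu_0(V)=s$. Apply Proposition~\ref{prop:stage} with $i=0$, $\ell=\ell_a$ and $|W|\le1$. Now $\mu\ge s/d\ge A\ell_a/d$, so
$$
\|Y_{0,W}\|_{\ell_a}\ll kP^{-7}+A^{-1/2}.
$$
If $A$, and hence $q$, is large enough in terms of $d$ and $n$, this norm is at most $\frac14\exp(-(n+1)/c_a)$. Then $\Pr(|Y_{0,W}|>\frac14)\le q^{-n-1}$ by Markov's inequality and \eqref{eq:ell}. Summing over $W$, we see that $V$ is $(1,\frac14)$-regular on $L_0$ with probability at least $1-2/q$. The same proposition with $\ell=2$ and $W=\emptyset$ gives
$$
\big\||N_0(V)|-s\big\|_2\ll k\eta_as+\sqrt s\ll\sqrt s,
$$
so $|N_0(V)|=s+O(\sqrt s)$ with probability at least $\frac12$. Some choice of $V'$ has both properties, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n=d$. Since $q\equiv1\pmod d$, we have $(q^d-1)/(q^e-1)\equiv d/e\pmod d$, and so $\delta_e=e$ for every $e\mid d$. As in \cite[Lemma~4.3]{MY}, let $k$ be the largest exponent in the prime factorization of $m$ (with $k=0$ if $m=1$), and let $e_i$ be the product of the primes $p$ with $p^{k+1-i}\mid m$. Then each $e_i>1$, $e_1\mid\cdots\mid e_k\mid d$, $m=e_1\cdots e_k$ and $k\le\log_2m$. Theorem~\ref{thm:general} now applies.
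\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smallest}]
We may assume that $q$ is large. Let $m$ be the largest power of $d$ with $q/m\ge\max\{y,A\log q\}$. Then $q/m=\Theta(y)$, and Theorem~\ref{thm:main} gives a maximal clique of size $\Theta(y)$. For the lower bound we use the standard argument (compare Cohen \cite{C88}). A maximal clique of size $j$ has no common neighbor, so \eqref{eq:ext} with $e=n=d$ gives $jd^{j+1}\ge q^{d/2}$. Therefore $j\ge(d/2-o(1))\log_dq$.
\end{proof}

\section{Proof of Theorem~\ref{thm:limits}}\label{sec5}

No subfield properly containing $\F_q$ is a clique in $GP(q^d,d)$. However, a larger subfield that does not contain $\F_q$ can be one. For example, if $p\equiv2\pmod3$ and $q=p^2$, then $\F_{p^3}$ is a clique in $GP(q^3,3)$; subfield cliques of this kind go back to Broere, D\"oman, and Ridley \cite{BDR88}. We use Theorem~\ref{thm:general} to cut such a subfield down to any desired multiple of $q$.

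\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Write $d=2^ab$ with $b\ge3$ odd. For an odd prime $p\equiv-1\pmod d$, put
$$
q=p^2,\qquad q_0=p^b,\qquad n=2^{a+1}.
$$
Then $q\equiv1\pmod d$ and $q^d=q_0^n$. Since $q_0\equiv-1\pmod d$ and $n$ is even, $d$ divides $(q_0^n-1)/(q_0-1)$. Any divisor $e>1$ of $n$ is even, so
$$
\frac{q_0^n-1}{q_0^e-1}\equiv\frac ne\not\equiv0\pmod d,
$$
because $n/e$ is a power of $2$. Thus the hypotheses of Theorem~\ref{thm:general} on the base field hold for $\F_{q_0}$. Taking $e_1=\dots=e_k=n$ gives $m=d^k$.

Let $\lambda>0$. By the prime number theorem for arithmetic progressions, as $k\to\infty$ we can choose primes $p\equiv-1\pmod d$ with $p\sim(\lambda d^k)^{1/(b-2)}$. Then $q_0/d^k\sim\lambda q$, which exceeds $A\log q_0$ for large $k$. Theorem~\ref{thm:general} gives a maximal clique in $GP(q_0^n,d)=GP(q^d,d)$ of size
$$
\frac{q_0}{d^k}+O\bigg(\sqrt{\frac{q_0}{d^k}}+k\bigg)=(\lambda+o(1))q.
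$$
Hence $\lambda\in\Lambda_d$. Finally, $0\in\Lambda_d$ by Corollary~\ref{cor:smallest}.
\end{proof}

These cliques have size of order $q_0^{2/b}$. For $b=3$ this is within the reach of Weil's bound, while for $b\ge5$ the argument uses the extended range of Theorem~\ref{thm:general}.

\section{Remarks and open questions}\label{sec6}

\begin{rem}\label{rem:sharp}
The error term in Theorem~\ref{thm:main} cannot be replaced by $o(\sqrt{q/m})$ in general. Take $d=m=3$ and $q=p^2$, where $p\equiv2\pmod3$ is a large prime. We claim that every maximal clique $C$ of $GP(q^3,3)$ satisfies
$$
\bigg||C\cap\F_q|-\frac q3\bigg|\ge\frac{\sqrt q-2}{3}.
$$
By maximality, $C\cap\F_q$ is the set of common neighbors of $C\setminus\F_q$ in $\F_q$. It has size $q$ if $C\setminus\F_q$ is empty, and size at most $q/9+O(\sqrt q)$ if $C\setminus\F_q$ contains two nonconjugate elements. Otherwise it is the neighborhood in $\F_q$ of a single $v\notin\F_q$, and
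$$
|C\cap\F_q|=\frac{q-2+2\operatorname{Re}J}{3},\qquad\text{where}\quad J=1+\sum_{x\in\F_q}\chi(x-v).
$$
The elements $1$ and $x-v$ $(x\in\F_q)$ represent a Singer difference set in $\F_{q^3}^*/\F_q^*$, so $|J|^2=q$. As $J$ is an Eisenstein integer and $p$ is inert in that ring, $J/p$ is a sixth root of unity. Thus $|2\operatorname{Re}J|\ge p$, and the claim follows. When $m$ is large, it may still be possible to prescribe the size of the clique exactly; our method does not do so.
\end{rem}

\begin{rem}
When $n=2$, Sections~\ref{sec3} and~\ref{sec4} use only that the cosets of $\F_q$ are cliques and that \eqref{eq:basic} holds. The proof therefore also covers the Peisert graph $P^*_{q^2}$ with $q\equiv3\pmod4$, in which $x$ and $y$ are adjacent when $\chi(x-y)\in\{1,\sqrt{-1}\}$ for a character $\chi$ of order $4$. Indeed, the indicator of adjacency is $\frac12+\beta\chi+\overline{\beta\chi}$ with $\beta=(1-\sqrt{-1})/4$, as computed in \cite[Section~5]{MY}. So \eqref{eq:weil} yields \eqref{eq:basic} with $d=4$ and with every $\delta(v-\alpha_i)$ replaced by $2$. Hence $P^*_{q^2}$ has a maximal clique of size $q/2^k+O(\sqrt{q/2^k}+k)$ whenever $2^k\le q/(A\log q)$. This extends the statement for fixed $k$ in \cite[Remark~6.2]{MY}.
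\end{rem}

\begin{rem}
The proof of Theorem~\ref{thm:limits} depends on a subfield clique larger than $\F_q$, and the conjecture of Martin and Yip may well hold when there is none, for instance when $q$ is prime. A proof would have to control all maximal cliques of size about $Q^{1/d}$ in a graph on $Q$ vertices. For comparison, Cochrane \cite{C26} has recently bounded the clique number of the Paley graph of prime order $Q$ by $O(Q^{2/5})$.

Our construction of small maximal cliques also needs a large subfield. We do not know whether every Paley graph of prime order $p$ has a maximal clique of size $O(\log p)$.
\end{rem}

\end{document}
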